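\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{claimproof}[1]{\begin{proof}[Proof of Claim #1.]\renewcommand{\qedsymbol}{\ensuremath{\triangle}}}{\end{proof}}

\begin{document}

\title{The Power Superiority Conjecture for Restricted Likelihood Ratio Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
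\maketitle

\begin{abstract}
Prior knowledge about the signs or the order of normal means confines the alternative of a test to a convex cone. A long-standing conjecture in constrained inference says that the likelihood ratio test gains power whenever further correct restrictions are imposed, that is, whenever the cone is replaced by a smaller one that still contains the mean. This is known to be true if the larger cone is a linear subspace.

We prove that it is false for every other cone, apart from the trivial case of a ray, and that it fails at every level below one half and every signal strength. In the plane we determine all pairs of sectors for which it holds: the smaller sector gives the better test at all levels and alternatives if and only if its angle is at most half that of the larger one. In any dimension we find the exact gain in power at small levels, which is a ratio of two solid angles.

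For ordered means, it follows that every partial order which is not layered can be supplemented by one correct inequality that lowers the power. With many groups, the power of Bartholomew's test against a monotone trend tends to the level, while a likelihood ratio test that uses only some of its inequalities has limiting power as close to one as desired. In dimension $n$, the largest factor by which correct restrictions can increase the required sample size is of order $\sqrt n$.
\end{abstract}

\section{Introduction}

In many experiments the direction of a possible effect is known in advance. A response may be expected to increase with the dose, or several treatments to be no worse than a control. For normal means, knowledge of this kind is expressed by a convex cone of alternatives, and the standard procedure is the corresponding likelihood ratio test \citep{bartholomew1959,kudo1963,barlow1972,robertson1988}. The same testing problem arises as the local limit of regular parametric models with inequality constraints \citep{chernoff1954}.

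The restrictions are imposed in order to gain power, and numerical comparisons going back to \citet{bartholomew1961} show that the gain can be large. This experience led to the \emph{power superiority conjecture}, recorded by \citet{tsai1992}, according to which the power of the likelihood ratio test increases as more restrictions are placed on the alternative. If it were true, an analyst should use every inequality that is known to hold.

The available proofs compare a restricted test with the unrestricted one. \citet{tsai1992} treats a half-space, and \citet{praestgaard2012} shows by isoperimetric arguments that the test for an arbitrary convex cone improves on the chi-squared test throughout that cone. These results justify the first restriction. To our knowledge it has remained open whether a second one is also guaranteed to help.

Two other lines of work have found defects of restricted likelihood ratio tests. \citet{warrack1984} and \citet{menendez1992} study null hypotheses that are themselves cones, where the test can be dominated because of the way in which its size is attained. No such effect is present here, since our statistics have a single null distribution. \citet{wei2019} determine the separation radius of cone tests up to constants, including the test for a monotone mean, and show that it need not be minimax. \citet{han2022} derive normal approximations to their power. The high-dimensional examples at the end of this article use the mechanism identified in these two papers, whereas our other results hold in fixed dimension.

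We settle the conjecture in the negative and show that Praestgaard's theorem cannot be extended to any further cone other than a ray. We then ask when a given smaller cone does give a better test. The answer depends on how much solid angle the new restrictions remove, and in the plane we obtain a necessary and sufficient condition.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:nested} states the conjecture, constructs the counterexamples and proves the main theorem. Section~\ref{sec:pairs} compares the tests for a given pair of cones, Section~\ref{sec:orders} applies the results to ordered means, and Section~\ref{sec:discussion} discusses what remains open.

\section{The Gaussian Cone Model}\label{sec:model}

We observe $X\sim\mathcal N(\mu,I_n)$ and write $\Pro_\mu$ and $\E_\mu$ for probability and expectation. Any known positive definite covariance matrix reduces to this case by a linear transformation. A \emph{cone} is always a closed convex cone in $\R^n$ other than $\{0\}$. For a cone $C$, let $\Pi_C$ be the Euclidean projection onto $C$ and put $R_C(x)=\|\Pi_Cx\|$. We use the standard relations
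\begin{equation}\label{eq:proj}
\begin{gathered}
R_C(x)=\max_{u\in C,\,\|u\|\le1}\ip ux,\qquad
R_C(x)^2=\ip{\Pi_Cx}{x}=\|x\|^2-\dist(x,C)^2,\\
\ip ux\le\ip u{\Pi_Cx}\quad\text{for all }u\in C.
\end{gathered}
\end{equation}
In particular, $R_C$ is positively homogeneous and $1$-Lipschitz. If $C\subseteq D$, then $R_C(x)\le R_D(x)$, with equality whenever $\Pi_Dx\in C$.

Let $f$ and $\bar F$ be the density and the survival function of $\|X\|$ under $\Pro_0$, and let $d\omega$ be the uniform distribution on the unit sphere. With $\bar F(\infty)=0$, polar coordinates give
\begin{equation}\label{eq:polar}
\Pro_0(R_C(X)>r)=\int\bar F\big(r/R_C(\omega)\big)\,d\omega,\qquad r>0.
\end{equation}
This function is continuous and decreases strictly to $0$, and its limit at $r=0$ is at least $1/2$. Hence the following test is well defined.

\begin{definition}[Restricted likelihood ratio test]
Let $\alpha\in(0,1/2)$, and let $r_C=r_C(\alpha)>0$ solve $\Pro_0(R_C(X)>r_C)=\alpha$. The likelihood ratio test of
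\[
H_0:\mu=0\quad\text{vs.}\quad H_1:\mu\in C\setminus\{0\}
\]
rejects if $R_C(X)>r_C$. Its power is $\beta_C(\mu,\alpha)=\Pro_\mu(R_C(X)>r_C)$.
\end{definition}

We write $\mu=\Delta\theta$ with $\Delta>0$ and $\|\theta\|=1$, so that $d\Pro_\mu/d\Pro_0=\exp(\Delta\ip\theta X-\Delta^2/2)$. The standard normal density, distribution function, survival function and upper $\alpha$-quantile are $\varphi$, $\Phi$, $\bar\Phi$ and $z_\alpha$.

\section{Testing Against Nested Cones}\label{sec:nested}

Section~\ref{sec:conjecture} gives the precise form of the conjecture. In Section~\ref{sec:construction} we attach to a given cone one additional linear inequality, and in Section~\ref{sec:theory} we prove that this inequality lowers the power.

\subsection{The Conjecture}\label{sec:conjecture}

For cones $C\subseteq D$, we say that $C$ \emph{dominates} $D$ if
\begin{equation}\label{eq:conj}
\beta_C(\mu,\alpha)\ge\beta_D(\mu,\alpha)\qquad\text{for all }\mu\in C\text{ and }\alpha\in(0,1/2).
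\end{equation}
The conjecture asserts \eqref{eq:conj} for all nested cones. Only means in the smaller cone are considered, so both tests rest on correct assumptions.

\begin{remark}[The known case]\label{rem:known}
\citet{praestgaard2012} proves that $\beta_C(\mu,\alpha)\ge\beta_{\R^n}(\mu,\alpha)$ for every cone $C$ and every $\mu\in C$. Applied within a linear subspace $D$, this shows that $D$ is dominated by all cones contained in it. A ray has the same property, because it contains no other cone.
\end{remark}

\subsection{The Construction}\label{sec:construction}

A smaller cone has a smaller critical value, which adds a thin shell to the rejection region. It also has a smaller statistic, which removes a set of the same null probability. We cut the cone next to the true mean, so that the removed set carries the larger likelihood ratio.

\begin{construction}[An additional inequality]\label{con}
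Let $D$ be a cone that is neither a linear subspace nor a ray, and let $\varepsilon>0$ be small.
\begin{itemize}
\item[1.] Write $D=L\oplus K$, where $L=D\cap(-D)$ and $K=D\cap L^\perp$. The cone $K\ne\{0\}$ contains no line. Choose a unit vector $e\in L^\perp$ and $\kappa>0$ with $\ip ex\ge\kappa\|x\|$ for all $x\in K$.
\item[2.1] If $L=\{0\}$, the set $B=\{x\in D:\ip ex=1\}$ is compact and has more than one point. Let $b\in B$ have maximal norm. Then
\begin{equation}\label{eq:far}
\|b-b'\|^2\le2\ip b{b-b'}\qquad\text{for all }b'\in B.
\end{equation}
Fix $b_1\in B\setminus\{b\}$, put $b_\varepsilon=b+\varepsilon(b_1-b)/\ip b{b-b_1}$, and define
\[
C_\varepsilon=\big\{x\in D:(\|b\|^2-\varepsilon)\ip ex\ge\ip bx\big\},\qquad
\theta=\frac b{\|b\|},\qquad\theta_\varepsilon=\frac{b_\varepsilon}{\|b_\varepsilon\|}.
\]
Thus $C_\varepsilon$ is generated by the points $b'\in B$ with $\ip b{b-b'}\ge\varepsilon$.
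\item[2.2] If $L\ne\{0\}$, choose a unit vector $\theta\in L$ and $v\in K$ with $\ip ev=1$, and define
\[
C_\varepsilon=\big\{x\in D:\ip ex\ge\varepsilon\ip\theta x\big\},\qquad
\theta_\varepsilon=\frac{\theta+\varepsilon v}{\|\theta+\varepsilon v\|}.
\]
\end{itemize}
\end{construction}

In both cases $\theta\in D$, $\theta_\varepsilon\in C_\varepsilon$ and $\|\theta_\varepsilon-\theta\|=O(\varepsilon)$. The new inequality has bounded coefficients, and $\theta$ violates it by a fixed multiple of $\varepsilon$. Hence there is $c>0$ with
\begin{equation}\label{eq:depth}
\dist(\theta,C_\varepsilon)\ge c\varepsilon.
\end{equation}

\subsection{Theoretical Results}\label{sec:theory}

Fix $\alpha\in(0,1/2)$ and $\Delta>0$. Abbreviate $r=r_D$ and $r_\varepsilon=r_{C_\varepsilon}\le r$, and introduce the sets
\[
E_\varepsilon=\{R_{C_\varepsilon}\le r_\varepsilon<R_D\},\qquad S_\varepsilon=\{r_\varepsilon<R_D\le r\}.
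\]
The set $\{R_D>r_\varepsilon\}$ is the disjoint union of $E_\varepsilon$ and the rejection region for $C_\varepsilon$. It is also the disjoint union of $S_\varepsilon$ and the rejection region for $D$. As in the Neyman--Pearson lemma, we obtain
\begin{equation}\label{eq:exchange}
\begin{gathered}
\Pro_0(E_\varepsilon)=\Pro_0(S_\varepsilon)=:p_\varepsilon,\\
\beta_D(\mu,\alpha)-\beta_{C_\varepsilon}(\mu,\alpha)=\Pro_\mu(E_\varepsilon)-\Pro_\mu(S_\varepsilon).
\end{gathered}
\end{equation}
An auxiliary result shows that conditioning on $E_\varepsilon$ does not move $X$ far from the origin.

\begin{lemma}\label{lem:mass}
As $\varepsilon\to0$, we have $r_\varepsilon\to r$, $p_\varepsilon\ge c'\varepsilon^{2n}$ for some $c'>0$, and
\[
\E_0\big[\|X\|\,\big|\,E_\varepsilon\big]=O\big(\sqrt{\log(1/\varepsilon)}\big).
\]
\end{lemma}

\begin{proof}
Every $u\in D$ is a limit of points of $C_\varepsilon$. In Step 2.1, each $b'\in B\setminus\{b\}$ eventually belongs to $C_\varepsilon$ by \eqref{eq:far}, and $b_\varepsilon\to b$. In Step 2.2, we have $u+\varepsilon\|u\|v\in C_\varepsilon$. Thus $R_{C_\varepsilon}\to R_D$ pointwise, and $r_\varepsilon\to r$ because \eqref{eq:polar} is continuous and strictly decreasing.

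Put $\delta=c^2\varepsilon^2/2$. By \eqref{eq:proj} and \eqref{eq:depth}, $R_{C_\varepsilon}(\theta)\le1-\delta$. The point $x_0=r_\varepsilon(1+\delta/2)\theta$ therefore satisfies
\[
R_D(x_0)=r_\varepsilon(1+\delta/2),\qquad R_{C_\varepsilon}(x_0)\le r_\varepsilon(1-\delta/2).
\]
Both functions are $1$-Lipschitz, so $E_\varepsilon$ contains the open ball of radius $r_\varepsilon\delta/2$ around $x_0$. This gives the bound on $p_\varepsilon$. The last assertion follows from Jensen's inequality, since
\[
\exp\big(\tfrac14\E_0[\|X\|^2\mid E_\varepsilon]\big)\le\E_0\big[e^{\|X\|^2/4}\big]/p_\varepsilon=2^{n/2}/p_\varepsilon.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $D$ be a cone that is neither a linear subspace nor a ray. For every $\alpha\in(0,1/2)$ and every $\Delta>0$ there are a cone $C\subset D$, obtained from $D$ by one linear inequality, and a mean $\mu\in C$ with $\|\mu\|=\Delta$ such that
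\[
\beta_C(\mu,\alpha)<\beta_D(\mu,\alpha).
\]
Consequently, the cones that are dominated by all cones contained in them are exactly the linear subspaces and the rays.
\end{theorem}

\begin{proof}
The second statement follows from the first and Remark~\ref{rem:known}. For the first, we take $C=C_\varepsilon$ and $\mu=\Delta\theta_\varepsilon$ with $\varepsilon$ small. Put $\Lambda_\varepsilon=\exp(\Delta\ip{\theta_\varepsilon}X)$. By \eqref{eq:exchange} and $p_\varepsilon>0$, it suffices to show that
\begin{equation}\label{eq:goal}
\liminf_{\varepsilon\to0}\E_0[\Lambda_\varepsilon\mid E_\varepsilon]>\limsup_{\varepsilon\to0}\E_0[\Lambda_\varepsilon\mid S_\varepsilon].
\end{equation}
We treat the two cases of Construction~\ref{con} in turn. In both we use that $\Pi_Dx\notin C_\varepsilon$ for $x\in E_\varepsilon$.

\begin{claim}\label{cl:pointed}
Inequality \eqref{eq:goal} holds if $L=\{0\}$.
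\end{claim}

\begin{claimproof}{\ref{cl:pointed}}
Where $R_D(x)>0$, let $\nu(x)=\Pi_Dx/R_D(x)$. For $x\in E_\varepsilon$ we have $\nu(x)=b'/\|b'\|$ with $b'\in B$ and $\ip b{b-b'}<\varepsilon$. Points of $B$ have norm at least $1$, so \eqref{eq:far} gives $\|\nu(x)-\theta\|\le\sqrt{2\varepsilon}$. Since $\ip{\nu(x)}x=R_D(x)>r_\varepsilon$, it follows that
\[
\ip{\theta_\varepsilon}x\ge r_\varepsilon-O(\sqrt\varepsilon)\,\|x\|\qquad\text{uniformly in }x\in E_\varepsilon.
\]
By Jensen's inequality and Lemma~\ref{lem:mass}, the left side of \eqref{eq:goal} is at least $e^{\Delta r}$.

For $x\in S_\varepsilon$ and $\omega=x/\|x\|$, relation \eqref{eq:proj} yields
\[
\ip{\theta_\varepsilon}x\le\ip{\theta_\varepsilon}{\Pi_Dx}\le r\ip\theta{\nu(\omega)}_++r\|\theta_\varepsilon-\theta\|.
\]
Note that $r_\varepsilon<r$, because $p_\varepsilon>0$. Given $S_\varepsilon$, the direction $\omega$ has a density on $\{R_D>0\}$ proportional to
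\[
\frac{\bar F(r_\varepsilon/R_D(\omega))-\bar F(r/R_D(\omega))}{r-r_\varepsilon}.
\]
This quotient is bounded by $\sup_t tf(t)/r_\varepsilon$ and converges to $f(r/R_D(\omega))/R_D(\omega)$. Hence the conditional law of $\omega$ converges in total variation to a law $Q$ with positive density on $\{R_D>0\}$. The right side of \eqref{eq:goal} is therefore at most
\[
\int\exp\big(\Delta r\ip\theta{\nu(\omega)}_+\big)\,Q(d\omega).
\]
This is smaller than $e^{\Delta r}$, since $\nu\ne\theta$ in a neighbourhood of $b_1/\|b_1\|$.
\end{claimproof}

\begin{claim}\label{cl:line}
Inequality \eqref{eq:goal} holds if $L\ne\{0\}$.
\end{claim}

\begin{claimproof}{\ref{cl:line}}
Write $X=\rho U+W$, where $\rho\ge0$, $U$ is a unit vector in $L$ and $W\in L^\perp$. Under $\Pro_0$, the vector $U$ is uniform and independent of $(\rho,W)$. Put $\xi=\ip\theta U$ and $\Delta_\varepsilon=\Delta/\|\theta+\varepsilon v\|\le\Delta$. Then
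\[
\Pi_DX=\rho U+\Pi_KW,\qquad R_D(X)^2=\rho^2+\|\Pi_KW\|^2,\qquad
\Lambda_\varepsilon=e^{\Delta_\varepsilon(\rho\xi+\varepsilon\ip vW)}.
\]
The event $S_\varepsilon$ depends only on $(\rho,W)$. On it, $\rho\le r$ and $\ip vW\le\ip v{\Pi_KW}\le r\|v\|$. As $\xi$ is symmetric, the right side of \eqref{eq:goal} is at most $\E_0\cosh(\Delta r\xi)$.

On $E_\varepsilon$, the relation $\Pi_DX\notin C_\varepsilon$ gives $\kappa\|\Pi_KW\|\le\ip e{\Pi_KW}<\varepsilon\rho\xi$. Hence
\[
\xi>0\qquad\text{and}\qquad\rho\ge\rho_\varepsilon:=r_\varepsilon(1+\varepsilon^2/\kappa^2)^{-1/2}.
\]
The cone $C_\varepsilon$ contains the subspace $L\cap\theta^\perp$ and the vector $-\theta$. For fixed $(\rho,W)$, the distance from $X$ to $C_\varepsilon$ is therefore a nondecreasing function of $\xi$, while $\|X\|$ and $R_D(X)$ are constant. By \eqref{eq:proj}, the indicator of $E_\varepsilon$ is a nondecreasing function of $\xi$, and it vanishes for $\xi\le0$. Given $E_\varepsilon$ and $(\rho,W)$, the law of $\xi$ is thus stochastically at least as large as the unconditional law of $|\xi|$. Together with Jensen's inequality, this shows that
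\[
\E_0[\Lambda_\varepsilon\mid E_\varepsilon]\ge\E_0\big[e^{\Delta_\varepsilon\rho_\varepsilon|\xi|}\big]\,
\exp\big(-\Delta\varepsilon\|v\|\,\E_0[\|X\|\mid E_\varepsilon]\big).
\]
By Lemma~\ref{lem:mass}, the bound converges to $\E_0e^{\Delta r|\xi|}>\E_0\cosh(\Delta r\xi)$.
\end{claimproof}

Claims~\ref{cl:pointed} and~\ref{cl:line} complete the proof.
\end{proof}

\begin{remark}[Means that satisfy the restrictions strictly]
The mean $\Delta\theta_\varepsilon$ lies on the boundary of $C_\varepsilon$. Power functions are continuous, so the conclusion of Theorem~\ref{thm:main} also holds at nearby means in the relative interior of $C_\varepsilon$.
\end{remark}

\section{Evaluation of the Power for a Given Pair of Cones}\label{sec:pairs}

Construction~\ref{con} removes only a small part of the cone. We now determine how large this part can be without restoring \eqref{eq:conj}.

\subsection{General Evaluation at Small Levels}

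For a cone $C$ with nonempty interior and $\mu\in C\setminus\{0\}$, define
\[
\sigma(C)=\Pro_0(X\in C),\qquad\tau(C,\mu)=\Pro_0(X\in C+\R\mu).
\]
These are the solid angles of $C$ and of its tangent cone at $\mu$.

\begin{theorem}\label{thm:small}
Let $n\ge2$, let $C$ have nonempty interior and let $\mu\in C\setminus\{0\}$. Then
\[
\lim_{\alpha\to0}\frac{\beta_C(\mu,\alpha)}{\beta_{\R^n}(\mu,\alpha)}=\frac{\tau(C,\mu)}{\sigma(C)}.
\]
\end{theorem}

\begin{proof}
Put $r=r_C(\alpha)$ and $s=r_{\R^n}(\alpha)\ge r$. Both tend to infinity. Since $f(t)\propto t^{n-1}e^{-t^2/2}$, we have for all large $t$ that
\begin{equation}\label{eq:over}
\bar F(t+u)\le e^{-tu/2}\bar F(t),\qquad u\ge0.
\end{equation}
A unit vector $\omega$ has $R_C(\omega)=1$ if $\omega\in C$ and $R_C(\omega)<1$ otherwise. By \eqref{eq:polar}, \eqref{eq:over} and dominated convergence, $\bar F(s)/\bar F(r)=\alpha/\bar F(r)\to\sigma(C)>0$. Another use of \eqref{eq:over} gives $s-r\to0$.

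Under $\Pro_\mu$, the density of $\|X\|$ is $f(t)M(t)$ with $M(t)=e^{-\Delta^2/2}\int\cosh(\Delta t\ip\theta\omega)\,d\omega$. We have $1\le M(t+u)/M(t)\le e^{\Delta u}$ for $u\ge0$. By \eqref{eq:over}, it follows as $t\to\infty$ that $\Pro_\mu(\|X\|>t)\sim\bar F(t)M(t)$, and that $\|X\|-t\to0$ in $\Pro_\mu(\,\cdot\mid\|X\|>t)$-probability. In particular,
\[
\frac{\Pro_\mu(\|X\|>r)}{\Pro_\mu(\|X\|>s)}\longrightarrow\frac1{\sigma(C)}.
\]
It remains to prove that $\Pro_\mu(R_C(X)>r\mid\|X\|>r)\to\tau(C,\mu)$.

Write $X=\ip\theta X(\theta+\delta\eta)$ with $\delta=(\Delta\|X\|)^{-1/2}$ and $\eta\in\theta^\perp$. Given $\|X\|=t$, the direction of $X$ has the von Mises--Fisher density proportional to $e^{\Delta t\ip\theta\omega}$. As $t\to\infty$, it concentrates at $\theta$, and its component in $\theta^\perp$, multiplied by $\sqrt{\Delta t}$, converges in law to a standard normal vector $N$ in $\theta^\perp$ \citep{mardia2000}. Conditionally on $\|X\|>r$, we therefore have
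\[
\big(\eta,\ \|X\|-r,\ \ip\theta X/r\big)\overset{\mathcal D}{\longrightarrow}(N,0,1).
\]
By Skorokhod's theorem we may assume almost sure convergence.

Let $\mathcal T=C+\R\theta$. Each $u\in\mathcal T$ satisfies $\theta+\delta u\in C$ for small $\delta$. If $N$ is interior to $\mathcal T$, we apply this to the vertices of a simplex around $N$ and find that eventually $X\in C$, so that $R_C(X)=\|X\|>r$. If $N$ lies outside the closure of $\mathcal T$, then
\[
\dist(X,C)^2\ge\dist(X,\mathcal T)^2\sim\frac r\Delta\dist(N,\mathcal T)^2,\qquad\|X\|^2-r^2=o(r),
\]
so that eventually $R_C(X)<r$ by \eqref{eq:proj}. The convex set $\mathcal T$ is invariant under translation along $\theta$. Hence $N$ lies on its boundary with probability $0$ and in its interior with probability $\tau(C,\mu)$.
\end{proof}

\begin{corollary}\label{cor:half}
Let $n\ge2$, let $D$ be a cone, and let $H$ be a closed half-space whose boundary contains the origin and an interior point $\mu\ne0$ of $D$. If $\sigma(D\cap H)>\sigma(D)/2$, then $\beta_{D\cap H}(\mu,\alpha)<\beta_D(\mu,\alpha)$ for all sufficiently small $\alpha$.
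\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:small} with $\tau(D,\mu)=1$ and $\tau(D\cap H,\mu)=1/2$.
\end{proof}

\subsection{An Exact Criterion in the Plane}

A \emph{sector} is a cone in $\R^2$ with nonempty interior. Its angle lies in $(0,\pi]\cup\{2\pi\}$. For sectors, the threshold one half in Corollary~\ref{cor:half} is also sufficient for dominance at all levels.

\begin{theorem}\label{thm:plane}
Let $C\subset D$ be sectors with angles $\gamma_C<\gamma_D$. Then $C$ dominates $D$ if and only if $\gamma_C\le\gamma_D/2$.
\end{theorem}

\begin{proof}
Suppose that $\gamma_C>\gamma_D/2$. Some boundary ray of $C$ contains an interior point $\mu\ne0$ of $D$. The limits in Theorem~\ref{thm:small} are $\pi/\gamma_C$ for $C$ and $2\pi/\gamma_D$ for $D$, so \eqref{eq:conj} fails for small $\alpha$.

Now suppose that $\gamma_C\le\gamma_D/2$. By Remark~\ref{rem:known} we may assume $\gamma_D\le\pi$. Fix $\alpha$ and $\Delta$, and let $\mu_0=(\Delta,0)$. For $\psi\in(0,\pi/2]$, let $V_\psi$ be the sector of polar angles $[-\psi,\psi]$ and $W_\psi$ the sector of polar angles $[0,\psi]$. By the first relation in \eqref{eq:proj},
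\begin{equation}\label{eq:sections}
\begin{aligned}
\{R_{V_\psi}\le r\}&=\{x_1\le r,\ |x_2|\le b(x_1;r,\psi)\},\\
\{R_{W_\psi}\le r\}&=\{x_1\le r,\ x_2\le b(x_1;r,\psi)\},
\end{aligned}
\end{equation}
where
\[
b(s;r,\psi)=\begin{cases}(r-s\cos\psi)/\sin\psi&\text{if }s\le r\cos\psi,\\ \sqrt{r^2-s^2}&\text{if }r\cos\psi\le s\le r.\end{cases}
\]
The argument consists of four claims. The first describes a property of the planar power function that goes back to \citet{bartholomew1961}. The second and fourth use the method of counting sign changes \citep{karlin1968}.

\begin{claim}\label{cl:angle}
The power for $V_\psi$ at $\Delta(\cos a,\sin a)$ is nonincreasing in $a\in[0,\pi]$.
\end{claim}

\begin{claimproof}{\ref{cl:angle}}
The rejection region meets the circle of radius $t$ in an arc $(-w,w)$ with $0\le w\le\pi$. The derivative of $\int_{-w}^we^{\Delta t\cos(u-a)}du$ with respect to $a$ is $e^{\Delta t\cos(w+a)}-e^{\Delta t\cos(w-a)}\le0$. It remains to integrate over $t$.
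\end{claimproof}

\begin{claim}\label{cl:centre}
The power $\beta_{V_\psi}(\mu_0,\alpha)$ is nonincreasing in $\psi$.
\end{claim}

\begin{claimproof}{\ref{cl:centre}}
Let $\psi_1<\psi_2$, with critical values $r_1\le r_2$. For $s<r$ we have
\[
-\partial_sb(s;r,\psi)=\max\Big\{\cot\psi,\ s_+\big/\sqrt{r^2-s_+^2}\Big\}.
\]
Thus $b(s;r_1,\psi_1)-b(s;r_2,\psi_2)$ is nonincreasing on $(-\infty,r_1)$. Let $g_i(s)$ be the rejection probability for $V_{\psi_i}$ given $X_1=s$. By \eqref{eq:sections}, there is $s_0$ such that $g_1-g_2\le0$ to the left of $s_0$ and $g_1-g_2\ge0$ to the right. Since $\int(g_1-g_2)\varphi=0$, the difference of the powers is $e^{-\Delta^2/2}\int(e^{\Delta s}-e^{\Delta s_0})(g_1-g_2)\varphi\,ds\ge0$.
\end{claimproof}

\begin{claim}\label{cl:slope}
Let $S(\psi)=\E_0[X_1\mathbf 1\{R_{V_\psi}(X)>r_{V_\psi}\}]$. Then $S(\gamma)\le\cos(\gamma/2)\,S(\gamma/2)$ for $\gamma\in(0,\pi/2]$.
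\end{claim}

\begin{claimproof}{\ref{cl:slope}}
Put $r=r_{V_\psi}$ and $u=\sqrt{2/\pi}\,r$. The boundary of the acceptance region consists of a circular arc of angle $2\psi$ and two tangent half-lines. Direct integration and the divergence theorem give
\begin{equation}\label{eq:slope}
\alpha=\bar\Phi(r)+\frac\psi\pi e^{-r^2/2},\qquad S(\psi)=\varphi(r)(\cos\psi+u\sin\psi).
\end{equation}
Differentiating the first equation yields $dr/d\psi=\sqrt{2/\pi}/(1+u\psi)$. For $\psi<\pi/2$ and $t=\tan\psi$, we obtain
\[
\frac{d}{d\psi}\log S(\psi)=-\frac u{1+u\psi}+\frac{u-t}{1+ut}+\frac{2t}{\pi(1+u\psi)(1+ut)},
\]
and hence
\[
(1+u\psi)(1+ut)\frac d{d\psi}\log\frac{\psi S(\psi)}{\sin\psi}
=\Big[\frac1\psi-\frac1t-\Big(1-\frac2\pi\Big)t\Big]+\frac{ut}\psi\Big[1-\frac{\psi^2}{\sin^2\psi}\Big].
\]
The second bracket is negative. The function $\arctan t-3t/(3+t^2)$ vanishes at $0$ and has derivative $4t^4/((1+t^2)(3+t^2)^2)$. Thus $1/\psi-1/t\le t/3$, and the first bracket is negative because $1/3<1-2/\pi$. It follows that $\psi S(\psi)/\sin\psi$ is decreasing. Comparing its values at $\gamma/2$ and $\gamma$ proves the claim.
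\end{claimproof}

\begin{claim}\label{cl:double}
For $\gamma\in(0,\pi/2]$ we have $\beta_{W_\gamma}(\mu_0,\alpha)\ge\beta_{V_\gamma}(\mu_0,\alpha)$.
\end{claim}

\begin{claimproof}{\ref{cl:double}}
Let $r_1\le r_2$ be the critical values for $W_\gamma$ and $V_\gamma$, let $g_1(s)$ and $g_2(s)$ be the rejection probabilities given $X_1=s$, and put $w=(g_1-g_2)\varphi$. The sector $W_\gamma$ is $V_{\gamma/2}$ rotated by $\gamma/2$, and the null expectation of $X$ over its rejection region points along its bisector. By Claim~\ref{cl:slope},
\begin{equation}\label{eq:moments}
\int w(s)\,ds=0,\qquad\int s\,w(s)\,ds=\cos(\gamma/2)S(\gamma/2)-S(\gamma)\ge0.
\end{equation}

We show next that $I=\{w<0\}$ is an interval, up to the point $r_1$. For $s>r_1$ we have $g_1=1$ and $w\ge0$. For $s<r_1$, write $b_i=b(s;r_i,\gamma)$, so that $0<b_1\le b_2$, $g_1=\bar\Phi(b_1)$ and $g_2=2\bar\Phi(b_2)$. The hazard rate $\lambda=\varphi/\bar\Phi$ is increasing, and $\lambda(b)/b$ is decreasing on $(0,\infty)$ because $b/\lambda(b)=\int_0^\infty e^{-y-y^2/(2b^2)}dy$. The function $h=\log(g_1/g_2)$ has the continuous derivative
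\[
h'(s)=\begin{cases}
(\lambda(b_1)-\lambda(b_2))\cot\gamma&\text{if }s\le r_1\cos\gamma,\\
s\lambda(b_1)/b_1-\lambda(b_2)\cot\gamma&\text{if }r_1\cos\gamma\le s\le r_2\cos\gamma,\\
s\big(\lambda(b_1)/b_1-\lambda(b_2)/b_2\big)&\text{if }s\ge r_2\cos\gamma
\end{cases}
\]
on $(-\infty,r_1)$. The first expression is nonpositive and the third is nonnegative. The second is nondecreasing, since $b_1$ and $b_2$ are nonincreasing in $s$. So $h'$ changes sign at most once, from negative to positive, and $\{h<0\}$ is an interval.

If $I$ is empty, the claim is immediate. If $I$ is bounded, let $\ell$ be the affine function that agrees with $e^{\Delta s}$ at its endpoints. If $I=(-\infty,s_0)$, let $\ell=e^{\Delta s_0}$. In both cases $\ell$ is nondecreasing and $(e^{\Delta s}-\ell(s))w(s)\ge0$. By \eqref{eq:moments},
\[
\int e^{\Delta s}w(s)\,ds\ge\int\ell(s)w(s)\,ds\ge0.\qedhere
\]
\end{claimproof}

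Finally, let $\mu\in C$ with $\|\mu\|=\Delta$. By Claim~\ref{cl:angle}, the power on a sector is smallest on its boundary rays and largest on its bisector. Using Claims~\ref{cl:double} and~\ref{cl:centre} for the two middle steps, we conclude that
\[
\beta_C(\mu,\alpha)\ge\beta_{W_{\gamma_C}}(\mu_0,\alpha)\ge\beta_{V_{\gamma_C}}(\mu_0,\alpha)\ge\beta_{V_{\gamma_D/2}}(\mu_0,\alpha)\ge\beta_D(\mu,\alpha).\qedhere
\]
\end{proof}

\section{Application to Ordered Means}\label{sec:orders}

Let $X_i\sim\mathcal N(\mu_i,1)$, $i=1,\dots,k$, be independent, and let $\prec$ be a partial order on the groups. We test equality of all means against the alternative that $\mu_i\le\mu_j$ whenever $i\prec j$. After subtracting the overall mean, this is the model of Section~\ref{sec:model} in dimension $k-1$, with the cone
\[
C_\prec=\Big\{x:\sum_ix_i=0,\ x_i\le x_j\text{ whenever }i\prec j\Big\}.
\]

\subsection{A Fixed Number of Groups}

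Call an order \emph{layered} if the groups can be arranged in layers such that $i\prec j$ exactly when $i$ is in a lower layer than $j$. Equivalently, there is no triple with $a\prec c$ and $b$ incomparable to both.

\begin{corollary}\label{cor:orders}
If $\prec$ is not layered, there are incomparable groups $i,j$ and a mean $\mu\in C_\prec$ with $\mu_i\le\mu_j$ such that adding this inequality to the alternative strictly lowers the power at $\mu$ for all sufficiently small $\alpha$.
\end{corollary}

\begin{proof}
All orderings of $X_1,\dots,X_k$ are equally likely under the null hypothesis. Hence $\sigma(C_\prec\cap\{x_i\le x_j\})/\sigma(C_\prec)$ is the proportion $q(i,j)$ of linear extensions of $\prec$ in which $i$ precedes $j$. Take $a\prec c$ and $b$ incomparable to both. If $b$ precedes $a$, it also precedes $c$. Adding $a\prec b$ and $b\prec c$ creates no cycle, so some extension places $b$ between $a$ and $c$. Thus $q(b,a)<q(b,c)$, and these proportions cannot both equal $1/2$. We obtain an incomparable pair with $1/2<q(i,j)<1$. The hyperplane $x_i=x_j$ then meets the interior of $C_\prec$, which does not contain the origin, and Corollary~\ref{cor:half} applies.
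\end{proof}

For three groups, Theorem~\ref{thm:plane} decides every comparison. Table~\ref{tab} lists four nested alternatives, together with the derivative of the power at $\Delta=0$ in the direction $\theta=(-1,-1,2)/\sqrt6$, which satisfies all of them. For a sector of angle $2\psi\le\pi$, this derivative is $S(\psi)$ from \eqref{eq:slope} times the cosine of the angle between $\theta$ and the bisector.

The simple order dominates the tree order, its angle being exactly half as large. The tree order does not dominate the single inequality $\mu_1\le\mu_3$, and the last column shows that the failure occurs at the usual level of $5\%$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
Restrictions&Angle&$r_C^2$&Slope of the power\\
\hline
$\mu_1\le\mu_2\le\mu_3$ (simple order)&$\pi/3$&3.82&0.084\\
$\mu_1\le\mu_2,\ \mu_1\le\mu_3$ (tree order)&$2\pi/3$&4.58&0.040\\
$\mu_1\le\mu_3$&$\pi$&5.14&0.048\\
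none&$2\pi$&5.99&0\\
\hline
\end{tabular}
\caption{Three groups with equal variances at level $\alpha=0.05$. The slope is taken at $\Delta=0$ in the direction $(-1,-1,2)/\sqrt6$.}
\label{tab}
\end{table}

\begin{remark}[Unequal sample sizes]
Let the three group means have variances $v_i=1/n_i$. The tree cone is the union of two simple order cones. The solid angle of $\mu_1\le\mu_2\le\mu_3$ is a strictly increasing function of
\[
\mathrm{Corr}(X_2-X_1,X_3-X_2)=-\frac{v_2}{\sqrt{(v_1+v_2)(v_2+v_3)}},
\]
and the other angle is obtained by exchanging $v_2$ and $v_3$. Since $v/\sqrt{v_1+v}$ increases with $v$, Theorem~\ref{thm:plane} shows that the simple order $\mu_1\le\mu_2\le\mu_3$ dominates the tree order if and only if $n_2\le n_3$.
\end{remark}

\subsection{A Growing Number of Groups}

The loss can be total, even for layered orders. For $k=2m$, let $C_k$ be the cone of the simple order $\mu_1\le\dots\le\mu_k$, which gives Bartholomew's test. Let $D_k\supset C_k$ be the cone of the weaker order in which $\mu_i\le\mu_j$ is required only for $i\le m<j$.

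\begin{theorem}\label{thm:many}
Let $g:[0,1]\to\R$ be nondecreasing with $\int g=0$ and $\int g^2=1$, and put $J=\int_{1/2}^1g-\int_0^{1/2}g>0$. Fix $\alpha\in(0,1/2)$ and $\Delta>0$, and let $\mu_i=\Delta g(i/k)/\sqrt k$. As $k\to\infty$,
\begin{itemize}
\item[(a)] $\beta_{C_k}(\mu,\alpha)\to\alpha$,
\item[(b)] $\beta_{D_k}(\mu,\alpha)\to\Phi\big(\sqrt{8/(5\pi)}\,J\Delta-z_\alpha\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z\sim\mathcal N(0,I_k)$.

\smallskip\noindent\textbf{Proof of part (a).}
The function $T=R_{C_k}^2$ is convex, and its gradient $2\Pi_{C_k}$ is $2$-Lipschitz. Therefore
\begin{equation}\label{eq:smooth}
0\le T(Z+\mu)-T(Z)-2\ip\mu{\Pi_{C_k}Z}\le\|\mu\|^2.
\end{equation}
We use two classical facts \citep[Chapters 1 and 2]{robertson1988}. First, the partial sums $Y_j$ of $\Pi_{C_k}Z$ form the greatest convex minorant of $B_j=\sum_{i\le j}(Z_i-\bar Z)$, $0\le j\le k$. Second, $T(Z)$ has the law $\chi^2_{N_k-1}$, where $N_k$ is the number of cycles of a uniform random permutation of $k$ elements.

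The first fact gives $|Y_j|\le\max_l|B_l|=O_\Pro(\sqrt k)$. Summation by parts yields
\[
|\ip\mu{\Pi_{C_k}Z}|=\Big|\sum_{j<k}(\mu_{j+1}-\mu_j)Y_j\Big|\le(\mu_k-\mu_1)\max_l|B_l|.
\]
By \eqref{eq:smooth}, we obtain uniformly in $\Delta$ that
\begin{equation}\label{eq:shift}
T(Z+\mu)-T(Z)=O_\Pro(\Delta+\Delta^2).
\end{equation}
Since $N_k\to\infty$ in probability, the second fact gives $\sup_y\Pro(|T(Z)-y|\le a)\to0$ for every fixed $a$. Hence $T(Z+\mu)$ and $T(Z)$ lie on the same side of the critical value with probability tending to one.

\smallskip\noindent\textbf{Proof of part (b).}
By \eqref{eq:proj}, $R_{D_k}(Z)^2=\sum_i(Z_i-\bar Z)^2-\min_vG(v)$, where
\[
G(v)=\sum_{i\le m}(Z_i-v)_+^2+\sum_{i>m}(v-Z_i)_+^2.
\]
The function $G$ is convex, and $G'(0)$ has mean zero and variance $O(k)$. On $[-1,1]$, the derivative $G'$ increases at rate at least $2\#\{i\le m:Z_i>1\}$, which exceeds a fixed multiple of $k$ with probability tending to one. It follows that $G(0)-\min G=O_\Pro(1)$. With $s_i=-1$ for $i\le m$ and $s_i=1$ otherwise, we obtain
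\[
R_{D_k}(Z)^2=\sum_i(s_iZ_i)_+^2+O_\Pro(1).
\]
The summands have mean $1/2$, variance $5/4$ and covariance $s_i\sqrt{2/\pi}$ with $Z_i$. By Lyapunov's theorem, $(R_{D_k}(Z)^2-k/2)/\sqrt{5k/4}$ and the log-likelihood ratio $\ip\mu Z-\|\mu\|^2/2$ are jointly asymptotically normal. The first has a standard normal limit, and their limiting covariance is
\[
\lim_{k\to\infty}\frac{\sqrt{2/\pi}\sum_is_i\mu_i}{\sqrt{5k/4}}=\sqrt{8/(5\pi)}\,J\Delta.
\]
Le Cam's third lemma \citep[Example 6.7]{vandervaart1998} gives the assertion.
\end{proof}

The loss can also be measured in observations. Fix $\alpha\in(0,1/2)$ and a target power $p\in(\alpha,1)$, and let $\Delta_C(\theta)=\inf\{\Delta>0:\beta_C(\Delta\theta,\alpha)\ge p\}$. The sample size needed to detect a given effect in direction $\theta$ is proportional to $\Delta_C(\theta)^2$.

\begin{proposition}\label{prop:size}
As $n\to\infty$, the supremum of $\Delta_C(\theta)^2/\Delta_D(\theta)^2$ over cones $C\subseteq D\subseteq\R^n$ and unit vectors $\theta\in C$ is of exact order $\sqrt n$.
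\end{proposition}

\begin{proof}
The Neyman--Pearson lemma gives $\Delta_D(\theta)\ge z_\alpha+\Phi^{-1}(p)>0$. Let $Z\sim\mathcal N(0,I_n)$ and $\mu\in C$. Inserting $u=\mu+\Pi_CZ$ into $R_C(x)^2=\max_{u\in C}(2\ip ux-\|u\|^2)$ yields
\[
R_C(Z+\mu)^2\ge R_C(Z)^2+2\ip\mu Z+\|\mu\|^2.
\]
By the Gaussian Poincar\'e inequality, $R_C(Z)^2$ has variance at most $4n$. Chebyshev's inequality then gives $r_C^2\le\E R_C(Z)^2+\sqrt{4n/\alpha}$, and a second application shows that $\Delta_C(\theta)^2=O(\sqrt n)$ uniformly in $C$ and $\theta$.

For the lower bound we append unrestricted coordinates, a device also used by \citet{wei2019}. Let $k$ be the largest even integer with $2k\le n$. Take $C=C_k\times\R^k$, $D=D_k\times\R^k$ and $\theta=(s_1,\dots,s_k,0,\dots,0)/\sqrt k$, embedded in $\R^n$. Both squared statistics acquire an independent $\chi^2_k$ summand. The proof of Theorem~\ref{thm:many}(b), with $13k/4$ in place of $5k/4$, shows that $\Delta_D(\theta)$ stays bounded. If $\Delta^2=o(\sqrt k)$, then \eqref{eq:shift} is $o_\Pro(\sqrt k)$. The density of $\chi^2_k$ is $O(k^{-1/2})$, so the power for $C$ tends to $\alpha$. This applies along every subsequence, whence $\liminf\Delta_C(\theta)^2/\sqrt k>0$.
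\end{proof}

\section{Discussion}\label{sec:discussion}

Restricting the alternative of the chi-squared test is always beneficial at means that satisfy the restriction. Theorem~\ref{thm:main} shows that this guarantee ends as soon as the alternative is no longer a linear subspace. The loss does not require an unusual cone or a high dimension, since it occurs for three groups at the $5\%$ level.

The conjecture does hold for a fixed pair $C\subsetneq D$ and a fixed level once the signal is strong enough. The closed convex set $\{R_D\le r\}$ has interior points and is a proper subset of $\{R_C\le r\}$, so $r_C<r_D$. For $\mu\in C$, the type II error for $C$ is at most $\Phi(r_C-\Delta)$, whereas that for $D$ is at least $\Pro_\mu(\|X\|\le r_D)=\exp(-(\Delta-r_D)^2/2+o(\Delta))$. This explains why the cone in Theorem~\ref{thm:main} has to depend on $\Delta$.

We have not characterized the dominating pairs in dimension three or more. For cones with nonempty interior, Theorem~\ref{thm:small} supplies the necessary condition $\tau(C,\mu)/\sigma(C)\ge\tau(D,\mu)/\sigma(D)$ for all $\mu\in C\setminus\{0\}$. In the plane it is also sufficient, by Theorem~\ref{thm:plane}, but in general it is not. Indeed, $D_k$ is a union of permuted copies of $C_k$, and those copies that contain $\mu$ have congruent tangent cones there. The condition therefore holds for this pair, although dominance fails for large $k$ by Theorem~\ref{thm:many}.

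\begin{thebibliography}{99}

\bibitem[Barlow et al.(1972)]{barlow1972}
Barlow, R.~E., Bartholomew, D.~J., Bremner, J.~M. and Brunk, H.~D. (1972). \emph{Statistical Inference under Order Restrictions}. Wiley.

\bibitem[Bartholomew(1959)]{bartholomew1959}
Bartholomew, D.~J. (1959). A test of homogeneity for ordered alternatives. \emph{Biometrika} 46, 36--48.

\bibitem[Bartholomew(1961)]{bartholomew1961}
Bartholomew, D.~J. (1961). A test of homogeneity of means under restricted alternatives. \emph{J. Roy. Statist. Soc. Ser. B} 23, 239--281.

\bibitem[Chernoff(1954)]{chernoff1954}
Chernoff, H. (1954). On the distribution of the likelihood ratio. \emph{Ann. Math. Statist.} 25, 573--578.

\bibitem[Han et al.(2022)]{han2022}
Han, Q., Sen, B. and Shen, Y. (2022). High-dimensional asymptotics of likelihood ratio tests in the Gaussian sequence model under convex constraints. \emph{Ann. Statist.} 50, 376--406.

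\bibitem[Karlin(1968)]{karlin1968}
Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.

\bibitem[Kud\^o(1963)]{kudo1963}
Kud\^o, A. (1963). A multivariate analogue of the one-sided test. \emph{Biometrika} 50, 403--418.

\bibitem[Mardia and Jupp(2000)]{mardia2000}
Mardia, K.~V. and Jupp, P.~E. (2000). \emph{Directional Statistics}. Wiley.

\bibitem[Men\'endez et al.(1992)]{menendez1992}
Men\'endez, J.~A., Rueda, C. and Salvador, B. (1992). Dominance of likelihood ratio tests under cone constraints. \emph{Ann. Statist.} 20, 2087--2099.

\bibitem[Praestgaard(2012)]{praestgaard2012}
Praestgaard, J. (2012). A note on the power superiority of the restricted likelihood ratio test. \emph{J. Multivariate Anal.} 104, 1--15.

\bibitem[Robertson et al.(1988)]{robertson1988}
Robertson, T., Wright, F.~T. and Dykstra, R.~L. (1988). \emph{Order Restricted Statistical Inference}. Wiley.

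\bibitem[Tsai(1992)]{tsai1992}
Tsai, M. (1992). On the power superiority of likelihood ratio tests for restricted alternatives. \emph{J. Multivariate Anal.} 42, 102--109.

\bibitem[van der Vaart(1998)]{vandervaart1998}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Warrack and Robertson(1984)]{warrack1984}
Warrack, G. and Robertson, T. (1984). A likelihood ratio test regarding two nested but oblique order-restricted hypotheses. \emph{J. Amer. Statist. Assoc.} 79, 881--886.

\bibitem[Wei et al.(2019)]{wei2019}
Wei, Y., Wainwright, M.~J. and Guntuboyina, A. (2019). The geometry of hypothesis testing over convex cones: generalized likelihood ratio tests and minimax radii. \emph{Ann. Statist.} 47, 994--1024.

\end{thebibliography}

\end{document}
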